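\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\DD}{\mathfrak D}
\DeclareMathOperator{\Spec}{Spec}
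\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}

\title[Conductor-discriminant inequality]{Conductor-discriminant inequality for wildly ramified superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 11G20, 14H25, 14J17; Secondary: 14B05}
\keywords{Artin conductor, discriminant, superelliptic curve, wild ramification}

\begin{document}

\begin{abstract}
Consider a curve $y^n=f(x)$ over a discretely valued field. When $n$ is prime to the residue characteristic, Obus, Srinivasan and Stewart bound the Artin conductor of its minimal regular model by the valuation of $\disc(\rad f)^{n-1}$. We remove the hypothesis on the residue characteristic and sharpen the bound. Our discriminant has one factor for each non-trivial character of $\mu_n$, together with an explicit constant supported at the primes dividing $n$. The resulting inequality is attained for every base field, every $n$ and every ramification type. In particular, the conductor of a superelliptic curve over $\Q$ divides this discriminant. We also obtain an inequality for towers of radical extensions. The proof does not resolve wild singularities explicitly. It compares the conditions that they impose on canonical and on bicanonical forms.
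\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over the fraction field $K$ of an excellent Henselian discrete valuation ring $\O_K$, with valuation $\nu_K$, uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic $p\geq0$. Fix an integer $n\geq2$ that is non-zero in $K$.

Obus, Srinivasan and Stewart (\cite{Part1}, \cite{Part2}) proved a conductor-discriminant inequality for the curves $y^n=f(x)$ under the assumption $p\nmid n$. In this paper we prove a sharp inequality that also holds when $p\mid n$, and that refines theirs when $p\nmid n$.

\subsection{Artin Conductor and Discriminant}\hfill

For a regular model $\X$ of a curve $X/K$ of genus at least $1$, put
\[-\Art(\X)=\chi_{\text{\'et}}(\X_s)-\chi_{\text{\'et}}(X_{\overline K})+\Sw(X/K),\]
where $\Sw(X/K)$ is the Swan conductor of the first \'etale cohomology group of $X_{\overline K}$. If $\mathfrak f(X/K)$ is the conductor exponent of that representation and $\X_s$ has $N$ irreducible components, then \cite[Proposition 1]{Liu} gives
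\begin{equation}\label{eq:Liu}
-\Art(\X)=N-1+\mathfrak f(X/K).
\end{equation}
Thus $-\Art(\X)$ is smallest for the minimal regular model, and we write $-\Art(X/K)$ for this value.

\begin{notation}\label{not:main}
Let $f\in\O_K[x]$ have degree divisible by $n$ and separable irreducible factors. Suppose $y^n=f(x)$ is geometrically irreducible and its smooth projective model $X$ has genus at least $1$. Write $f=u\prod P_i^{a_i}$, where $u\in\O_K^\times$ and the $P_i$ are non-associate irreducible elements of $\O_K[x]$, one of which may be $\pi$. For $m\mid n$, let
\[f_m=\prod_{m\nmid a_i}P_i.\]
Let $d$ be the number of distinct roots of $f$ in $\overline K$, and for each root $\alpha$ let $g_\alpha=\gcd(n,\ord_\alpha f)$. With $\varphi$ denoting Euler's function, set
\[\DD_n(f)=\frac{n^{n(d-2)}}{\prod_\alpha g_\alpha^{\,g_\alpha}}\prod_{1<m\mid n}\disc(f_m)^{\varphi(m)}.\]
\end{notation}

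The condition $n\mid\deg f$ can always be arranged by a change of coordinate on $\P^1_{\O_K}$. The last product has one factor $\disc(f_m)$ for each character of $\mu_n$ of order $m>1$.

\subsection{Conductor-Discriminant Inequality}\hfill

For elliptic curves, $-\Art(X/K)$ equals the valuation of the minimal discriminant by work of Ogg \cite{Ogg} and Saito \cite{Saito}, and Liu \cite{Liu} proved the corresponding inequality in genus $2$. These results allow $p=2$. For hyperelliptic curves of any genus and $p\neq2$, the inequality is due to Obus and Srinivasan \cite{OS}, following special cases such as \cite{Sri}. For general $n$ prime to $p$, Kohls \cite{Kohls} bounded the conductor exponent, and \cite[Theorem 1.4]{Part1}, whose proof is completed in \cite{Part2}, states that
\begin{equation}\label{eq:tame}
-\Art(X/K)\leq(n-1)\,\nu_K(\disc(\rad f))\qquad\text{if }p\nmid n,
\end{equation}
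where $\rad f=\prod P_i$. The comparison of conductors and discriminants of superelliptic curves is also discussed in \cite[Section 5.2]{BKSW}.

Inequality \eqref{eq:tame} fails when $p\mid n$, since $X$ can then have bad reduction even if its branch points stay distinct. Its proof also depends on tameness, both to compute the Swan conductor and to reduce to cyclic quotient singularities.

\subsection{Main Results}\hfill

\begin{theorem}\label{thm:main}
Keep Notation \ref{not:main}. In every residue characteristic,
\[-\Art(X/K)\leq\nu_K(\DD_n(f)).\]
In particular, $-\Art(X/K)\leq(n-1)\,\nu_K(\disc(\rad f))+n(d-2)\,\nu_K(n)$.
\end{theorem}
\begin{proof}
The first inequality is Proposition \ref{prop:tower} with $B=0$, combined with \eqref{eq:Liu} and \eqref{eq:Bloch}. The second follows because each $f_m$ divides $\rad f$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Fix $K$ and $n$. Let $0<a_1,\dots,a_d<n$ be the root multiplicities of some polynomial as in Notation \ref{not:main}. Then there is such a polynomial $f$, with the same multiplicities and with every $\disc(f_m)$ a unit, for which $-\Art(X/K)=\nu_K(\DD_n(f))$.
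\end{theorem}
\begin{proof}
This is Proposition \ref{prop:sharp} with all $P_i$ linear.
\end{proof}

So the constant in $\DD_n(f)$ is optimal for every ramification type. For the four types of genus $1$, with $n=2,3,4,6$, it equals $16,27,64,432$. Proposition \ref{prop:sharp} also gives cases of equality in which the $\disc(f_m)$ are not units. For composite $n$, Theorem \ref{thm:main} can be strictly stronger than \eqref{eq:tame} even when $p\nmid n$. For example, if $p\neq2$ and $r\geq1$, the two bounds for $y^4=x^2(x-1)(x-\pi^r)$ are $4r$ and $6r$.

\begin{corollary}\label{cor:Q}
Let $f\in\Z[x]$ have degree divisible by $n$, and suppose $y^n=f(x)$ defines a geometrically irreducible curve $X/\Q$ of positive genus. Define $\DD_n(f)$ using the factorization of $f$ in $\Z[x]$. Then $\DD_n(f)$ is an integer divisible by the conductor of the Jacobian of $X$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} and \eqref{eq:Liu} over the strict Henselization of $\Z$ at each prime.
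\end{proof}

The next theorem applies, for instance, to all solvable Galois covers of degree $n$ when $K$ contains the $n$th roots of unity.

\begin{theorem}\label{thm:solvable}
Let $X\to\P^1_K$ be a cover of degree $n$ by a curve of positive genus, such that $K(X)/K(x)$ is a tower of radical extensions of prime degree. Suppose the branch locus is cut out by a primitive separable binary form $h$ of degree $d$ over $\O_K$. Then
\[-\Art(X/K)\leq(n-1)\bigl(\nu_K(\disc h)+2d-2\bigr)+n(d-2)\,\nu_K(n).\]
\end{theorem}
\begin{proof}
See the end of Section \ref{sec:proof}.
\end{proof}

We do not treat wild covers that are not towers of radical extensions. Note also that $\DD_n(f)$ is attached to an equation of the shape $y^n=f(x)$. For $p=n=2$ and genus at most $2$, the results of Ogg, Saito and Liu allow equations $y^2+Q(x)y=P(x)$ and are finer.

\subsection{Outline of Paper}\hfill

We factor the cover into steps of prime degree. At each step we compare a regular model $\X$ with an explicit model $\widetilde\W$, which need not be normal. By a Noether formula, their conductors differ by $13\delta_1-\delta_2$, where $\delta_m$ measures the conditions that the singularities of $\widetilde\W$ impose on $m$-canonical forms. The central estimate is $\delta_2\leq9\delta_1$. For isolated singularities it is a bound for the canonical cycle in terms of the geometric genus, of the kind studied over $\mathbb C$ in connection with Durfee's conjecture (see \cite{Eno}).

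Section \ref{sec:index} expresses conductors and discriminants in terms of coherent cohomology. Section \ref{sec:local} proves the local form of the central estimate, and Section \ref{sec:kummer} applies it to $\widetilde\W$. Section \ref{sec:proof} proves the inequalities, and Section \ref{sec:sharp} constructs the cases of equality. Two calculations in local algebra are left to the Appendix.

\section*{Notation and Conventions}

A \emph{curve} over $K$ is smooth, projective and geometrically connected. A \emph{model} of a curve is an integral projective flat $\O_K$-scheme $\W$ with that generic fiber; it is not assumed normal. Its special fiber is $\W_s$, and $\Omega_\W$ and $\omega_\W$ are taken relative to $\O_K$. We call $\W$ a \emph{hypersurface model} if its local rings have embedding dimension at most $3$. Such a model is a local complete intersection, and $\omega_\W=\det\Omega_\W$.

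Reduced divisors are always assumed to have generic fiber \'etale over $K$. Let $B$ and $B'$ be reduced divisors on a regular model $\Y$ of a curve $Y$. We write $B\cup B'$ for $(B+B')^{\rm red}$ and put
\[\kappa(B)=2g(Y)-2+\deg B_K.\]
If $\X\to\Y$ is a surjective morphism of models, $B_\X$ is the reduced preimage of $B$. For $f\in K(Y)^\times$, the divisor $(\divi f\bmod m)^{\rm red}$ is the sum of the prime divisors along which the order of $f$ is not divisible by $m$.

From now on $\chi$ denotes the coherent Euler characteristic, computed with lengths for sheaves supported on a special fiber. On normal surfaces we use Mumford's rational intersection numbers. They are negative semi-definite on vertical divisors.

\section{Conductors and Discriminants as Indices}\label{sec:index}

\subsection{A Noether Formula}\hfill

Let $\mathcal F$ and $\mathcal G$ be coherent sheaves on two proper $\O_K$-schemes, and suppose the generic fibers of the schemes and of the sheaves have been identified. The \emph{index} $[\mathcal F:\mathcal G]\in\Z$ is defined by the equality of lattices
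\[\det R\Gamma(\mathcal G)=\pi^{[\mathcal F:\mathcal G]}\det R\Gamma(\mathcal F).\]
It is transitive and additive in compatible exact sequences. If the identification extends to a morphism $\mathcal G\to\mathcal F$, the index is $\chi(\coker)-\chi(\ker)$.

For a hypersurface model $\W$, put $c(\W)=[\omega_\W:\Omega_\W]$. This is the degree of the localized second Chern class of $\Omega_\W$, and Bloch's conductor formula (\cite{Bloch1}, \cite{Bloch2}; see also \cite{Saito}) states that
\begin{equation}\label{eq:Bloch}
c(\X)=-\Art(\X)\qquad\text{for a regular model }\X.
\end{equation}

The next proposition is a form of the Noether formula (cf.\ \cite{Saito}, \cite{Eri}). We include a proof because we need it for non-normal models.

\begin{prop}\label{prop:Noether}
If $\W$ and $\W'$ are hypersurface models of the same curve, then
\[c(\W)-c(\W')=13\,[\omega_\W:\omega_{\W'}]-[\omega_\W^2:\omega_{\W'}^2].\]
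Blowing up a closed point of a regular model increases $c$ by $1$.
\end{prop}
\begin{proof}
For the blow-up $\W'$ of a point on a regular model $\W$, we have $[\omega_\W:\omega_{\W'}]=0$ and $[\Omega_\W:\Omega_{\W'}]=[\omega_\W^2:\omega_{\W'}^2]=1$. Both statements follow in this case, and any two regular models are connected by such blow-ups.

By \cite{CJS}, a reduced excellent surface is resolved by successively blowing up regular centers contained in the singular locus. So we may assume that $\sigma\colon\W'\to\W$ is the blow-up of a connected regular center $Z$ in the singular locus; the description below shows that such a $\W'$ is again a hypersurface model. By duality, the claim is equivalent to
\begin{equation}\label{eq:Noether}
[\Omega_\W:\Omega_{\W'}]+12\,[\O_\W:\O_{\W'}]-[\omega_\W^{-1}:\omega_{\W'}^{-1}]=0.
\end{equation}
Locally, $\W$ is a divisor in a regular threefold, with multiplicity $\mu\geq2$ along $Z$, and $\W'$ is its strict transform. Hence the normal cone $C$ of $Z$ in $\W$ is a divisor in a vector bundle $V$ of rank $r=3-\dim Z$ over the smooth projective $k$-variety $Z$. Let $C'$ be the blow-up of $C$ along the zero section.

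Let $M\to\A^1_{\O_K}$ be the deformation of $\W$ to $C$, given by the extended Rees algebra, and let $\sigma\colon M'\to M$ be the blow-up along $Z\times\A^1$. Both $M$ and $M'$ are locally divisors in regular schemes. Their fibers over $1$ and $0$ are Cartier divisors, and on these fibers $\sigma$ restricts to $\W'\to\W$ and $C'\to C$. For $\mathcal F$ equal to the cotangent complex $\mathbb L$ over $\A^1_{\O_K}$, to $\O$, or to $\omega^{-1}$, there is a natural map $\mathcal F_M\to R\sigma_*\mathcal F_{M'}$. (For $\omega^{-1}$, use that the discrepancy $r-1-\mu$ is at most $0$.) Its cone is a bounded coherent complex supported on $Z\times\A^1$, so the derived fibers of the cone over $1$ and $0$ have the same Euler characteristic.

The left side of \eqref{eq:Noether} is therefore $\theta(\overline C)-\theta(\overline C{}')$, where $\overline C$ is the closure of $C$ in $\P(V\oplus\O)$, the scheme $\overline C{}'$ is its blow-up along $Z$, and
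\[\theta(S)=\chi(\mathbb L_{S/\O_K})+12\chi(\O_S)-\chi(\omega_S^{-1}).\]
Both schemes are divisors on smooth projective threefolds over $k$. For any such divisor $S$, Riemann--Roch gives $\chi(\mathbb L_{S/k})=K_S^2-10\chi(\O_S)$ and $\chi(\omega_S^{-1})=K_S^2+\chi(\O_S)$. Since $\chi(\mathbb L_{S/\O_K})=\chi(\mathbb L_{S/k})-\chi(\O_S)$, we get $\theta(S)=0$.
\end{proof}

\subsection{The Discriminant of a Divisor}\hfill

Let $B$ be a projective Cohen--Macaulay $\O_K$-scheme of pure dimension $1$ with \'etale generic fiber. The trace identifies the generic fibers of $\O_B$ and of the dualizing sheaf $\omega_B$. Define
\[\Delta(B)=[\omega_B:\O_B].\]
If $B$ and $B'$ have the same generic fiber, duality gives
\begin{equation}\label{eq:duality}
\Delta(B)-\Delta(B')=2\,[\omega_B:\omega_{B'}]=2\,[\O_{B'}:\O_B].
\end{equation}
If $B$ is horizontal, $\Delta(B)\geq0$ is the valuation of its discriminant. If $B$ is vertical, $\Delta(B)=-2\chi(\O_B)$, which is at least $-2$ when $B$ is reduced and connected.

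\begin{defn}
A reduced divisor on a regular model is \emph{anchored} if each of its connected components contains a horizontal curve. The zero divisor is anchored.
\end{defn}

Unions of anchored divisors are anchored. So are reduced preimages under a surjective morphism of regular models, since such a morphism has connected fibers over a finite flat cover of its target. An anchored divisor can be built from its horizontal part by adding vertical components one at a time, each meeting the preceding sum.

\begin{lemma}\label{lem:disc}
Let $B$ and $B'$ be reduced divisors on a regular model $\Y$.
\begin{enumerate}[\upshape (i)]
\item If they have no common component, then $\Delta(B+B')=\Delta(B)+\Delta(B')+2\,B\cdot B'$.
\item If $\Y'$ is the blow-up of a point of multiplicity $\mu\geq1$ on $B$, then $\Delta(B_{\Y'})=\Delta(B)-(\mu-1)(\mu-2)$.
\item If $B$ is anchored, then $\Delta(B)\geq0$. If moreover $B'\leq B$, then
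\[\Delta(B)-\Delta(B')=\sum_Q\bigl(\Delta(Q)+2\,Q\cdot B'\bigr),\]
where $Q$ runs over the connected components of $B-B'$, and every summand is non-negative.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply \eqref{eq:duality} to $B+B'$ and $B\sqcup B'$. By \eqref{eq:duality} and \cite[Lemma 3.3]{OS}, passing to the strict transform lowers $\Delta$ by $\mu(\mu-1)$. Adding the exceptional curve raises it by $2\mu-2$, which gives (ii).

By (i), adding a vertical component that meets a divisor does not lower $\Delta$, so anchored divisors have $\Delta\geq0$. The formula in (iii) follows from (i). Each $Q$ is either anchored, or is vertical and meets $B'$, so its summand is non-negative.
\end{proof}

By (i), $\Delta$ agrees with the discriminant of a divisor proposed in \cite[Section 2]{Part1}. In particular, if $B\subset\P^1_{\O_K}$ is cut out by a squarefree binary form $h$, possibly divisible by $\pi$, then $\Delta(B)=\nu_K(\disc h)$.

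\begin{lemma}\label{lem:vanishing}
Let $B$ be an anchored divisor on a regular model $\Y$ of $Y$, and suppose $B\neq0$ or $g(Y)\geq1$. Then $\chi(\omega_\Y(B)|_Z)\geq0$ for every effective vertical divisor $Z$.
\end{lemma}
\begin{proof}
Suppose $B\neq0$, and let $H$ be its horizontal part. If $Z\neq0$, then $Z\cdot(H-Z)>0$, so some component $E$ of $Z$ has $E\cdot(H-Z)>0$. The kernel of $\omega_\Y(H)|_Z\to\omega_\Y(H)|_{Z-E}$ is $\omega_E(H-Z)$, which has no $H^1$. By induction $H^1(\omega_\Y(H)|_Z)=0$ for all $Z$, and taking $Z=\Y_s$ gives $H^1(\omega_\Y(H))=0$. Now add the vertical components $E$ of $B$ one at a time, using
\[0\to\omega_\Y(B_1)\to\omega_\Y(B_1+E)\to\omega_E(B_1)\to0\]
with $B_1\cdot E>0$. We get $H^1(\omega_\Y(B))=0$, hence $H^1(\omega_\Y(B)|_Z)=0$.

Suppose $B=0$. Then $2\chi(\omega_\Y|_Z)=Z\cdot(K_\Y-Z)$. This is non-negative on the minimal model, where $K_\Y$ is nef. If $\sigma$ is a blow-up with exceptional curve $E$ and $Z=\sigma^*\sigma_*Z+aE$, its value at $Z$ exceeds its value at $\sigma_*Z$ by $a^2-a\geq0$.
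\end{proof}

\subsection{A Logarithmic Riemann--Hurwitz Formula}\hfill

A \emph{boundary} on a hypersurface model is a pair $(D,\Sigma)$, where $D$ is a reduced Cartier divisor and $\Sigma$ is a finite set of regular points of the model at which $D$ consists of two components meeting transversely. It defines a log structure, generated by a local equation of $D$ away from $\Sigma$, and by equations of the two components at the points of $\Sigma$.

\begin{lemma}\label{lem:RH}
Let $X\to Y$ be a cover of degree $n$ given by $y^n=f$. Let $\phi\colon\W\to\Y$ extend it to a hypersurface model $\W$ and a regular model $\Y$, with boundaries $(D',\Sigma')$ and $(D,\Sigma)$. Suppose that locally $\phi$, with its log structures, is the base change of $\Spec\Z[Q]\to\Spec\Z[P]$ along a chart $P\to\O_\Y$. Here $P\subseteq Q$ are finitely generated submonoids of a lattice, and $Q^{\rm gp}/P^{\rm gp}$ is cyclic of order $n$, generated by an element that maps into $y\cdot K(Y)^\times$. Then
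\[c(\W)+\Delta(D')-|\Sigma'|=n\bigl(c(\Y)+\Delta(D)-|\Sigma|\bigr)+n\,\nu_K(n)\,\kappa(D).\]
\end{lemma}
\begin{proof}
Let $D^\circ$ be the normalization of $D$ at the points of $\Sigma$. The residue sequence $0\to\Omega_\Y\to\Omega_\Y^{\log}\to\O_{D^\circ}\to0$ shows that $\Omega_\Y^{\log}$ has projective dimension at most $1$ and determinant $\omega_\Y(D)$, and that
\[[\omega_\Y(D):\Omega_\Y^{\log}]=c(\Y)+\Delta(D)-|\Sigma|.\]
The same holds on $\W$.

The cone of $\Omega_\Y^{\log}\to\det\Omega_\Y^{\log}$ has trivial associated divisor. So its class in the Grothendieck group of sheaves supported on $\Y_s$ is a combination of closed points. The derived pull-back of a closed point has Euler characteristic $n$, and $L\phi^*\Omega^{\log}_\Y=\phi^*\Omega^{\log}_\Y$ because $\W$ is integral. Hence
\[[\phi^*\omega_\Y(D):\phi^*\Omega_\Y^{\log}]=n\,[\omega_\Y(D):\Omega_\Y^{\log}].\]

Locally, $\Omega_\W^{\log}$ is the push-out of $\phi^*\Omega_\Y^{\log}\leftarrow\O_\W\otimes P^{\rm gp}\to\O_\W\otimes Q^{\rm gp}$. This gives an exact sequence
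\[0\to\phi^*\Omega_\Y^{\log}\to\Omega_\W^{\log}\to\O_\W/n\to0,\]
with quotient generated by $d\log(y/g)$ for some $g\in K(Y)^\times$. Two choices of $g$ differ by a section of the group associated with the log structure of $\Y$, so the sequence is global. Taking determinants, $\omega_\W(D')=n^{-1}\phi^*\omega_\Y(D)$. Therefore
\[[\omega_\W(D'):\Omega_\W^{\log}]-[\phi^*\omega_\Y(D):\phi^*\Omega_\Y^{\log}]=\nu_K(n)\bigl(\chi(X,\phi^*\omega_Y(D_K))-\chi(X,\O_X)\bigr),\]
which equals $n\,\nu_K(n)\kappa(D)$.
\end{proof}

\section{The Defect of a Lattice}\label{sec:local}

\subsection{Fractional Ideals on Normal Surfaces}\hfill

We use a local correction term for Riemann--Roch, in the style of \cite{MKato} and \cite{Wahl}. Let $A$ be a complete normal local domain of dimension $2$ with residue field $k$, and let $V\to\Spec A$ be a resolution. Let $I$ be a non-zero fractional ideal of $A$. Choose an invertible sheaf $L$ on $V$ that agrees with $I$ over the punctured spectrum, and let $N$ be the exceptional $\Q$-divisor with $L\cdot E=-N\cdot E$ for every exceptional curve $E$.

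\begin{defn}
The \emph{defect} of $I$ is
\[\lambda(I)=[H^0(L):I]-h^1(L)+h^1(\O_V)-\tfrac12N\cdot(N+K_V),\]
where $[H^0(L):I]=\len(I^{**}/I)-\len(I^{**}/H^0(L))$.
\end{defn}

If $E$ is an effective exceptional divisor, replacing $L$ by $L(-E)$ lowers $[H^0(L):I]-h^1(L)$ by $\chi(L|_E)=-N\cdot E-\frac12E\cdot(E+K_V)$, and raises the last term by the same amount. Pulling $L$ back to a blow-up of $V$ changes nothing. So $\lambda(I)$ depends only on the isomorphism class of $I$. It vanishes if $I$ is principal, and $\lambda(I)=\lambda(J)+\len(J/I)$ if $I\subseteq J$ has finite colength.

If $I\O_V$ is invertible, we write $N_I$ for the divisor $N$ attached to $L=I\O_V$. Then $N_I\cdot E\leq0$ for all exceptional curves $E$, and hence $N_I\geq0$.

\begin{lemma}\label{lem:Koszul}
Suppose $I\O_V$ and $J\O_V$ are invertible, and let $\epsilon\geq0$ be such that $K_V\cdot N_I\leq2\epsilon$ and $K_V\cdot N_J\leq2\epsilon$. Then $\lambda(I)+\epsilon\geq0$ and
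\[\lambda(IJ)\leq2(\lambda(I)+\epsilon)+2(\lambda(J)+\epsilon).\]
\end{lemma}
\begin{proof}
Put $L=I\O_V$ and $L'=J\O_V$. As $k$ is infinite, some $a\in I$ generates $L$ at all but finitely many points of the closed fiber, and some $b\in J$ generates $L'$ at those points. The cokernel of $a\colon\O_V\to L$ has affine support, so $h^1(L)\leq h^1(\O_V)$. Since $I\subseteq H^0(L)$, we obtain
\begin{equation}\label{eq:Lech}
\lambda(I)+\epsilon\geq-\tfrac12N_I^2\geq0,
\end{equation}
and likewise for $J$. The Koszul sequence $0\to\O_V\to L\oplus L'\to L\otimes L'\to0$ of $a$ and $b$ is exact, and so is $0\to A\to I\oplus J\to bI+aJ\to0$. Comparing them gives
\[\lambda(IJ)\leq\lambda(bI+aJ)=\lambda(I)+\lambda(J)-N_I\cdot N_J.\]
Now use $-N_I\cdot N_J\leq-\frac12N_I^2-\frac12N_J^2$ and \eqref{eq:Lech}.
\end{proof}

\begin{lemma}\label{lem:RR}
Let $\mathcal V$ be a normal integral projective flat relative curve over $\O_K$. Let $\mathcal I\subseteq\mathcal L$ be torsion-free sheaves of rank $1$ such that $\mathcal L/\mathcal I$ is supported on $\mathcal V_s$ and $\mathcal L$ is invertible near this support. If $\mathcal I=\mathcal L(-Z)$ in codimension $1$, then
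\[\chi(\mathcal L/\mathcal I)=Z\cdot\mathcal L-\tfrac12Z\cdot(Z+K_{\mathcal V})+\sum_v\lambda(\widehat{\mathcal I}_v),\]
where $v$ runs over the closed points of the support.
\end{lemma}
\begin{proof}
Let $\sigma$ resolve the singular points in the support, and let $Z'=\sigma^*Z+N$ be the strict transform of $Z$. With $L=\sigma^*\mathcal L(-Z')$, we have
\[\chi(\mathcal L/\mathcal I)=[\mathcal L:\sigma^*\mathcal L]+[\sigma^*\mathcal L:L]+[L:\mathcal I].\]
The first index is the length of $R^1\sigma_*\O$. The second is $Z'\cdot\sigma^*\mathcal L-\frac12Z'\cdot(Z'+K)$, where $K$ is a canonical divisor of the resolution. The third is the sum of the local terms $[H^0(L):\widehat{\mathcal I}_v]-h^1(L)$. Since $\sigma^*Z\cdot N=0$, these add up to the stated formula.
\end{proof}

\subsection{Lattices in an Algebra of Degree $p$}\hfill

For the rest of this section, suppose $p>0$. Let $(R,\m)$ be a complete regular local ring of dimension $2$ and characteristic $0$ with residue field $k$. Fix $u\in R\setminus\m^3$, let $\mathcal A=\Frac(R)[z]/(z^p-u)$, and let $\O$ be the integral closure of $R$ in $\mathcal A$. A \emph{lattice} is a finitely generated $\O$-submodule of $\mathcal A$ that spans $\mathcal A$ over $\Frac(R)$.

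A \emph{splitting ring} is a normal domain $A$, finite over $R$ and containing $R$, in which $z^p-u$ splits. It is a free $R$-module, whose rank we denote by $[A:R]$. We have $\mathcal A\otimes_RA=\Frac(A)^p$. We call the $p$ factors \emph{sheets}, and write $\xi_i$ for the component of $\xi$ on the sheet $i$. For a lattice $M$, a sheet $i$, and a set $S$ of sheets not containing $i$, define the fractional ideal
\[I_M(i,S)=\{\xi_i:\ \xi\in M\otimes_RA,\ \xi_s=0\text{ for all }s\in S\}.\]
Given an ordering of the sheets, let $S_i$ be the set of sheets preceding $i$. Then the $I_M(i,S_i)$ are the graded pieces of a filtration of $M\otimes_RA$. We write $\E$ for the average over all $p!$ orderings.

\begin{defn}
The \emph{defect} of the lattice $M$ is
\[\Lambda(M)=\frac1{[A:R]}\,\E\sum_i\lambda(I_M(i,S_i)).\]
\end{defn}

\begin{lemma}\label{lem:Lambda}
The number $\Lambda(M)$ does not depend on $A$. Moreover $\Lambda(M^{**})\geq0$, and $\Lambda(M)=\Lambda(M^{**})+\len(M^{**}/M)$.
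\end{lemma}
\begin{proof}
The $R$-module $F=M^{**}$ is free. Fix an ordering. Choose the resolution $V$ so that the corresponding filtration of $F\otimes_R\O_V$ has invertible graded pieces $L_i$, with associated divisors $N_i$. Then $\sum N_i=0$, because $\bigotimes L_i$ is trivial. Comparing the filtrations of $M\otimes_RA$ and $F\otimes_R\O_V$ gives
\[\sum_i\bigl([H^0(L_i):I_M(i,S_i)]-h^1(L_i)\bigr)=[A:R]\len(F/M)-p\,h^1(\O_V).\]
Hence
\[\sum_i\lambda(I_M(i,S_i))=[A:R]\len(F/M)-\tfrac12\sum_iN_i^2.\]
If $A$ is enlarged, the $L_i$ may be replaced by their pull-backs, which multiplies each $N_i^2$ by the degree. All three statements follow.
\end{proof}

\begin{lemma}\label{lem:codim1}
Let $\mathfrak p$ be a prime of height $1$ in $R$. Then $\O_{\mathfrak p}=R_{\mathfrak p}[w]$ and $M_{\mathfrak p}=\xi\O_{\mathfrak p}$ for some $w$ and $\xi$, and
\[I_M(i,S)_{\mathfrak p}=\xi_i\prod_{s\in S}(w_i-w_s)\cdot A_{\mathfrak p}.\]
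\end{lemma}
\begin{proof}
If some residue field extension of $\O_{\mathfrak p}/R_{\mathfrak p}$ is inseparable, then $\O_{\mathfrak p}/\mathfrak p\O_{\mathfrak p}$ is a field extension of degree $p$, so it is monogenic. Otherwise each of its local factors is monogenic, and so is their product, since the residue field of $R_{\mathfrak p}$ is infinite. Nakayama's lemma gives $w$, and $\xi$ exists because $\O_{\mathfrak p}$ is a principal ideal ring. Finally, a polynomial over $A_{\mathfrak p}$ vanishes at the distinct elements $w_s$, $s\in S$, exactly when it is divisible by the corresponding product of linear factors.
\end{proof}

\subsection{The Doubling Inequality}\hfill

As in Castelnuovo's genus bound, we multiply elements that vanish on complementary sets of sheets. To make the error $\epsilon$ of Lemma \ref{lem:Koszul} negligible, we use splitting rings that are almost \'etale over regular rings, an idea that goes back to Tate \cite{Tate} and Faltings \cite{Fal}. Towers of this kind serve as a substitute for Frobenius in \cite{CLMST}.

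\begin{prop}\label{prop:doubling}
Let $M_1$ and $M_2$ be lattices such that the product $M_1M_1$ is contained in $M_2$ with finite colength. Then $\Lambda(M_2)\leq8\Lambda(M_1)$.
\end{prop}
\begin{proof}
\textbf{Case:} $u\in\m$. The local ring $R[z]/(z^p-u)$ has multiplicity at most $2$, hence so do the local rings of its normalization $\O$. These are Cohen--Macaulay, so by Abhyankar's inequality they have embedding dimension at most $3$.

In this case we prove the inequality under the additional hypothesis that $M_1^{**}$ is a principal $\O$-module. \emph{This hypothesis is part of the statement when $u\in\m$.} It holds if $M_1^{**}$ is a canonical module of $\O$, since $\O$ is Gorenstein, and that is the only situation in which we use this case.

Write $M_1=J\xi$ with $J\subseteq\O$ of finite colength. Then $J^2\xi^2\subseteq M_2\subseteq\O\xi^2$, and $\Lambda(\O\xi)=\Lambda(\O\xi^2)=\Lambda(\O)$. By Lemma \ref{lem:Lambda} and Proposition \ref{prop:eight} of the Appendix,
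\[\Lambda(M_2)\leq\Lambda(\O)+\len(\O/J^2)\leq\Lambda(\O)+8\len(\O/J)\leq8\Lambda(M_1).\]

\textbf{Case:} $u\in R^\times$. Let $A_0$ be the smallest splitting ring. For each $r\geq1$, Proposition \ref{prop:different} of the Appendix gives a splitting ring $A_r\supseteq A_0$ and a regular subring $R_r\supseteq R$, such that the different of $A_r/R_r$ is at most $2p^{-r}\divi(p)$. We first claim that there is a constant $C\geq0$, independent of $r$, such that every ideal $I_r=I_{M_1}(i,S)$ formed over $A_r$ satisfies
\begin{equation}\label{eq:small}
K_{V_r}\cdot N_{I_r}\leq2\epsilon_r,\qquad\text{where }\epsilon_r=C\,p^{-r}[A_r:R].
\end{equation}
Here $V_r$ is a resolution of $\Spec A_r$ on which these finitely many ideals become invertible, chosen with a morphism $h\colon V_r\to V_0$.

Let $P_r$ be the non-exceptional part of $\divi(p)$ on $V_r$. The Jacobian determinant of $V_r\to\Spec R_r$ cuts out an effective canonical divisor whose non-exceptional part is the different. Its exceptional part meets $N_{I_r}$ non-positively, and $N_{I_r}\geq0$. Thus $K_{V_r}\cdot N_{I_r}\leq2p^{-r}P_r\cdot N_{I_r}$. Next, $I_r\supseteq I_0A_r$, with equality in codimension $1$ by Lemma \ref{lem:codim1}. So $N_{I_r}\leq h^*N_{I_0}$, and the projection formula gives $P_r\cdot N_{I_r}\leq[A_r:A_0]\,P_0\cdot N_{I_0}$. This proves \eqref{eq:small}.

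Now work over $A_r$. If $S$ and $T$ are disjoint and do not contain $i$, then
\[I_{M_1}(i,S)\,I_{M_1}(i,T)\subseteq I_{M_2}(i,S\cup T),\]
and by Lemma \ref{lem:codim1} this inclusion has finite colength. Let $\lambda_m(j)$ be the average of $\lambda(I_{M_m}(i,S))$ over the pairs $(i,S)$ with $|S|=j$, so that $[A_r:R]\Lambda(M_m)=\sum_{j=0}^{p-1}\lambda_m(j)$. Averaging Lemma \ref{lem:Koszul} over disjoint $S$ and $T$ of sizes $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ gives
\[\lambda_2(j)\leq2\bigl(\lambda_1(\lfloor j/2\rfloor)+\epsilon_r\bigr)+2\bigl(\lambda_1(\lceil j/2\rceil)+\epsilon_r\bigr).\]
Sum over $j$. Each integer occurs at most four times among the $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$, and each $\lambda_1(j)+\epsilon_r$ is non-negative. Hence $\Lambda(M_2)\leq8\Lambda(M_1)+8Cp^{1-r}$, and we let $r\to\infty$.
\end{proof}

For reference, we record the form in which this will be applied.

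\begin{corollary}\label{cor:doubling}
Let $u\in R\setminus\m^3$. Suppose $M_1^{**}$ is a canonical module of $\O$, and $M_1M_1\subseteq M_2$ has finite colength. Then $\Lambda(M_1)\geq0$ and $\Lambda(M_2)\leq8\Lambda(M_1)$.\qed
\end{corollary}

\section{Kummer Models of Prime Degree}\label{sec:kummer}

Let $\Y$ be a regular model of a curve $Y$. Let $\ell$ be a prime that is non-zero in $K$, and let $X\to Y$ be a cover of curves of degree $\ell$ given by $y^\ell=f$. Put $D=(\divi f\bmod\ell)^{\rm red}$.

\begin{defn}
A point of $D$ is \emph{unbalanced} if it lies on two components of $D$ along which the orders of $f$ are incongruent mod $\ell$. We write $\Sigma$ for the set of unbalanced points.
\end{defn}

In this section we assume that \emph{every point of $D$ has multiplicity at most $2$, and the two components through each unbalanced point meet transversely}.

\subsection{The Model and its Conductor}\hfill

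For $0\leq j<\ell$, let $\mathcal N_j$ be the invertible sheaf of functions $gy^j$ with $g\in K(Y)$ and $\ell\divi g+j\divi f\geq0$. The \emph{Kummer model} of $X$ is $\W=\Spec_\Y\bigoplus_j\mathcal N_j$. It has the following local forms.
\begin{enumerate}[\upshape (a)]
\item Away from $D$, we have $f=ug^\ell$ with $u$ a unit, and $\W$ is given by $z^\ell=u$.
\item At a point of $D\setminus\Sigma$, we have $f=t^ag^\ell$ with $\ell\nmid a$ and $t$ a local equation of $D$. (A unit can be absorbed into $t$ and $g$, because $a$ is invertible mod $\ell$.) Then $\W$ is given by $z^\ell=t$, where $z^a=y/g$.
\item At a point of $\Sigma$, we have $f=t_1^at_2^bg^\ell$ for regular parameters $t_1,t_2$. Then $\W$ is the base change of $\Spec\Z[Q]\to\Spec\Z[\N^2]$, where $Q$ consists of the non-negative vectors in $\Z^2+\Z\cdot(a,b)/\ell$.
\end{enumerate}

In case (c), the theory of log regular schemes \cite[Sections 4, 8, 10, 11]{Kato} shows that $\W$ is normal with a rational singularity. It is resolved by the Hirzebruch--Jung subdivision of the positive quadrant for the lattice $\{(i,j):ai+bj\equiv0\bmod\ell\}$, and the exceptional divisor is a chain of, say, $h$ projective lines. The $h$ new rays are generated by vectors with $0<i,j<\ell$, along which $i$ increases and $j$ decreases strictly. Since $a\not\equiv b$, the vector $(1,\ell-1)$ is not in the lattice, so $h\leq\ell-2$.

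Let $\widetilde\W\to\W$ be obtained by resolving the points over $\Sigma$ in this way. It is a hypersurface model.

\begin{prop}\label{prop:cW}
We have $c(\widetilde\W)\leq\ell\,c(\Y)+(\ell-1)\Delta(D)+\ell\,\nu_K(\ell)\kappa(D)-|\Sigma|$.
\end{prop}
\begin{proof}
The reduced preimage $D'$ of $D$ on $\widetilde\W$ is Cartier, being cut out by $z$ in case (b). It is obtained from $D$ by inserting a chain of projective lines at each point of $\Sigma$, so $\Delta(D')=\Delta(D)$ by \eqref{eq:duality}. Let $\Sigma'$ be the set of its nodes over $\Sigma$. Then $|\Sigma'|\leq(\ell-1)|\Sigma|$. Apply Lemma \ref{lem:RH}, with $P=\Z,\N,\N^2$ in cases (a), (b), (c).
\end{proof}

\subsection{Canonical and Bicanonical Forms}\hfill

Let $\X$ be the minimal resolution of the normalization of $\widetilde\W$, and let $\sigma\colon\X\to\widetilde\W$ be the natural map. For $m\in\{1,2\}$, put
\[\delta_m=[\omega_{\widetilde\W}^m:\omega_\X^m].\]
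The trace map gives $\sigma_*\omega_\X^m\subseteq\omega^m_{\widetilde\W}$. Since $\omega_\X$ is nef on the exceptional curves, $R^1\sigma_*\omega_\X^m=0$; this follows from the induction in the proof of Lemma \ref{lem:vanishing} and the theorem on formal functions. Thus
\[\delta_m=\chi(\mathcal E_m/\mathcal M_m),\]
where $\mathcal E_m$ and $\mathcal M_m$ are the direct images on $\Y$ of $\omega^m_{\widetilde\W}$ and $\omega_\X^m$. The support of $\mathcal E_m/\mathcal M_m$ is a closed subset of $\Y_s$ that avoids $\Sigma$.

\begin{prop}\label{prop:nine}
We have $\delta_2\leq9\delta_1$.
\end{prop}
\begin{proof}
\textbf{Case:} $\ell\neq p$. Then $\widetilde\W$ is normal, so $\sigma_*\omega_\X=J\omega_{\widetilde\W}$ for an ideal $J$ of finite colength. Since $\sigma_*\omega^2_\X\supseteq J^2\omega^2_{\widetilde\W}$, Proposition \ref{prop:eight} gives $\delta_2\leq8\delta_1\leq9\delta_1$.

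\textbf{Case:} $\ell=p$. Let $\psi\colon\mathcal V\to\Y$ be the normalization of $\Y$ in the Galois closure of $K(X)/K(Y)$. It is finite and flat, say of degree $e$. Using a fixed rational differential on $Y$, regard $\mathcal E_m$ and $\mathcal M_m$ as subsheaves of $K(X)$. As in Section \ref{sec:local}, an ordering of the $p$ sheets filters $\psi^*\mathcal E_m$ and $\psi^*\mathcal M_m$, with graded pieces $\mathcal L_{m,i}\supseteq\mathcal I_{m,i}$. Let $t_i$ be the number of sheets following $i$.

Away from $\Sigma$, we have $\O_\W=\O_\Y[z]$ and $\omega_\W=(pz^{p-1})^{-1}\O_\W\otimes\omega_\Y$. So
\[\mathcal L_{m,i}=\prod_{s\neq i}(z_i-z_s)^{-m}\prod_{s\in S_i}(z_i-z_s)\cdot\psi^*\omega_\Y^m.\]
Here $z_i-z_s$ is a unit times $(1-\zeta_p)z_i$, and $z_i^p$ is an equation of $D$. Hence $\mathcal L_{m,i}$ is invertible away from $\Sigma$, and on the complete vertical curves there it is numerically equivalent to
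\[\psi^*\Bigl(mK_\Y+\frac{(m-1)(p-1)+t_i}{p}\,D\Bigr).\]
By the proof of Lemma \ref{lem:codim1}, the sheaf $\mathcal I_{m,i}$ is given in codimension $1$ by the same product, with $z$ replaced by a generator $w$ of the normalization. Let $\Gamma_{is}$ be the Weil divisor defined in codimension $1$ by $(z_i-z_s)/(w_i-w_s)$. It is effective because $z$ is a polynomial in $w$. It lies over the non-normal locus of $\W$, so it is vertical, avoids $\psi^{-1}(\Sigma)$, and shares no component with $\psi^*D$. Put
\[G_i=\sum_{s\neq i}\Gamma_{is},\qquad U_i=\sum_{s\text{ follows }i}\Gamma_{is}-\tfrac12G_i,\qquad\tau_i=t_i-\tfrac{p-1}2.\]
Then $\mathcal I_{m,i}=\mathcal L_{m,i}(-Z_{m,i})$ in codimension $1$, where $Z_{m,i}=(m-\frac12)G_i+U_i$.

The divisor of $\mathcal E_m/\mathcal M_m$ pulls back to $\sum_iZ_{m,i}$. Since the discriminant of $\psi$ is the norm of its different, $-2c_1(\psi_*\O_{\mathcal V})=\psi_*(K_{\mathcal V}-\psi^*K_\Y)$. Therefore
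\[\sum_i\chi(\mathcal L_{m,i}/\mathcal I_{m,i})=\chi\bigl((\mathcal E_m/\mathcal M_m)\otimes\psi_*\O_{\mathcal V}\bigr)=e\,\delta_m-\tfrac12\sum_iZ_{m,i}\cdot(K_{\mathcal V}-\psi^*K_\Y).\]
Evaluate the left side by Lemma \ref{lem:RR} and average over the orderings. The terms in $K_{\mathcal V}$ cancel, leaving
\[e\,\delta_m=\sum_i\E\Bigl[Z_{m,i}\cdot\bigl(\mathcal L_{m,i}-\tfrac12\psi^*K_\Y\bigr)-\tfrac12Z_{m,i}^2\Bigr]+e\,\Lambda_m,\]
where $\Lambda_m$ is the sum of the defects of the completed stalks of $\mathcal M_m$ at the closed points of $\Y\setminus\Sigma$.

We have $\E[\tau_i]=0$, and the average of $U_i$ over the orderings with a given value of $\tau_i$ is $\tau_iG_i/(p-1)$. So the $i$th summand equals $(m-\frac12)^2\alpha_i+\beta_i$, where
\[\alpha_i=G_i\cdot\psi^*\Bigl(K_\Y+\frac{p-1}pD\Bigr)-\frac12G_i^2,\qquad\beta_i=\frac{\E[\tau_i^2]}{p(p-1)}\,G_i\cdot\psi^*D-\frac12\,\E[U_i^2].\]
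Neither depends on $m$, and $\beta_i\geq0$ because $G_i\cdot\psi^*D\geq0$ and $U_i^2\leq0$. Thus
\[9\delta_1-\delta_2=\frac8e\sum_i\beta_i+9\Lambda_1-\Lambda_2.\]
Finally, the reflexive hull of $\mathcal M_1$ is the canonical sheaf of the normalization of $\W$, and $\mathcal M_1\mathcal M_1\subseteq\mathcal M_2$ with equality in codimension $1$. By the local forms (a) and (b), Corollary \ref{cor:doubling} applies at each closed point of $\Y\setminus\Sigma$. Hence $\Lambda_2\leq8\Lambda_1\leq9\Lambda_1$.
\end{proof}

\subsection{Preimages of Divisors}\hfill

To pass up a tower of covers, we must also control the discriminants of the later branch divisors. Let $B$ be an anchored divisor on $\Y$, and let $B'$ be the sum of its components not contained in $D$. Since $\mathcal N_j\mathcal N_{\ell-j}=\O_\Y(-D)$ for $j\neq0$, the subsheaf $\O_\Y(-B)\oplus\bigoplus_{j\neq0}\mathcal N_j(-B')$ is an ideal of $\O_\W$. It defines a Cohen--Macaulay subscheme $B^\W$ with the same generic fiber as $B_\X$. The $\omega_\Y$-dual of this ideal is
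\[\mathcal G=\bigoplus_j\mathcal G_j,\qquad\mathcal G_0=\omega_\Y(B),\qquad\mathcal G_j=\mathcal N_j^{-1}\otimes\omega_\Y(B')\quad(j\neq0).\]
Put $\delta(B)=[\mathcal G:\omega_\X(B_\X)]$. Since the singularities over $\Sigma$ are rational, $\delta(0)=\delta_1$.

\begin{lemma}\label{lem:BW}
We have $\Delta(B^\W)-\Delta(B_\X)=2\delta(B)-2\delta_1$ and
\[\Delta(B^\W)=\Delta(B)+(\ell-1)\bigl(\Delta(B')+D\cdot B'\bigr)+\ell\,\nu_K(\ell)\deg B'_K.\]
\end{lemma}
\begin{proof}
The dualizing sheaves of $B^\W$ and $B_\X$ are $\mathcal G/\omega_\W$ and $\omega_\X(B_\X)/\omega_\X$, so the first formula follows from \eqref{eq:duality}.

For the second, decompose the trace pairing on $\O_{B^\W}=\O_B\oplus\bigoplus_{j\neq0}\mathcal N_j|_{B'}$. On $\O_B$ it is the trace pairing of $B$, multiplied by $\ell$ on $B'_K$. This contributes $\Delta(B)+\nu_K(\ell)\deg B'_K$. For $j\neq0$, it identifies the generic fibers of $\mathcal N_j|_{B'}$ and $\mathcal N_{\ell-j}^{-1}\otimes\omega_{B'}=\mathcal N_j(D)\otimes\omega_{B'}$ by $\ell$ times the natural map. This contributes $\Delta(B')+D\cdot B'+\nu_K(\ell)\deg B'_K$.
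\end{proof}

\begin{lemma}\label{lem:deltaB}
For every anchored divisor $B$, we have $\delta(B)\geq0$. In particular $\delta_1\geq0$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the direct image of $\omega_\X(B_\X)$ on $\Y$. At the generic points of $D$, the model $\W$ is regular and $B^\W$ is reduced, so $\mathcal M=\mathcal G$ there. At the other points of codimension $1$, the divisor $B^\W$ is the full pull-back of $B$, so $\mathcal M\subseteq\mathcal G$ there. As $\mathcal G$ is locally free, $\mathcal M\subseteq\mathcal G$ everywhere. The index $\delta(B)$ is $\chi(\mathcal G/\mathcal M)$ plus the length of the first higher direct image of $\omega_\X(B_\X)$.

Filter $\mathcal G$ by partial sums of the $\mathcal G_j$, with $\mathcal G_0$ as the last quotient. The graded pieces of $\mathcal G/\mathcal M$ are quotients of the $\mathcal G_j$. Discarding their submodules of finite length, we get
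\[\delta(B)\geq\sum_j\chi(\mathcal G_j|_{Z_j})\]
for effective vertical divisors $Z_j$ having no component in $D$. If $\ell\neq p$, all $Z_j$ vanish, so we may assume $K$ has characteristic $0$.

Consider $j=0$. If $B\neq0$, Lemma \ref{lem:vanishing} applies. If $B=0$, the map $\mathcal M\to\mathcal G_0$ is in codimension $1$ dual to the locally split inclusion of $\O_\Y$ into its integral closure in $K(X)$, so $Z_0=0$.

Now let $j\neq0$ and $Z_j\neq0$. The sheaf $\mathcal N_j^{-\ell}$ is associated with an effective divisor whose support is $D$. So for each vertical prime divisor $E\not\subseteq D$, the degree $d_E$ of $\mathcal N_j^{-1}$ on $E$ is non-negative, and it is positive if $E$ meets $D$. Choose $d_E$ general points on each such $E$, and through each a horizontal curve transverse to $E$. Let $H$ be the sum of these curves. Each has a single closed point because $\O_K$ is Henselian, so $H\cdot E=d_E$, and
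\[\chi(\mathcal G_j|_{Z_j})=\chi(\omega_\Y(B'+H)|_{Z_j}).\]
A vertical connected component of $B'$ meets $D$, because $B$ is anchored, and therefore meets $H$. So $B'+H$ is anchored. If $g(Y)=0$, then $D\neq0$; as $\Y_s$ is connected and not contained in $D$, some $d_E$ is positive and $H\neq0$. Thus Lemma \ref{lem:vanishing} applies again.
\end{proof}

\begin{corollary}\label{cor:kummer}
For every anchored divisor $B$ on $\Y$,
\begin{align*}
c(\X)+\Delta(B_\X)\leq{}&\ell\,c(\Y)+\Delta(B)+(\ell-1)\Delta(B\cup D)+\ell\,\nu_K(\ell)\kappa(B\cup D)\\
&-|\Sigma|-(\ell-1)\,D\cdot B'.
\end{align*}
\end{corollary}
\begin{proof}
By Propositions \ref{prop:Noether} and \ref{prop:nine} and Lemmas \ref{lem:BW} and \ref{lem:deltaB},
\[c(\widetilde\W)+\Delta(B^\W)-c(\X)-\Delta(B_\X)=11\delta_1-\delta_2+2\delta(B)\geq2\delta_1+2\delta(B)\geq0.\]
Now insert Proposition \ref{prop:cW} and the formula for $\Delta(B^\W)$, and use $\Delta(B\cup D)=\Delta(D)+\Delta(B')+2\,D\cdot B'$.
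\end{proof}

\section{Proof of the Conductor-Discriminant Inequality}\label{sec:proof}

For a surjective morphism $\X\to\Y$ of regular models and a reduced divisor $B$ on $\Y$, write
\[C(\X,B)=c(\X)+\Delta(B_\X).\]

\subsection{Covers of Prime Degree}\hfill

We now drop the assumption made in Section \ref{sec:kummer}. As in \cite{OS}, \cite{Part1} and \cite{Part2}, we blow up singular points of the branch divisor and keep track of the cost. The only points of multiplicity $2$ that we need to blow up are among those called Type II in \cite{Part2}.

\begin{prop}\label{prop:prime}
Let $\Y$ be a regular model of $Y$, and let $X\to Y$ be a cover of prime degree $\ell$, non-zero in $K$, given by $y^\ell=f$. Let $F$ be an anchored divisor containing $(\divi f\bmod\ell)^{\rm red}$. Then there is a regular model $\X\to\Y$ of $X$ such that, for every anchored divisor $B$ on $\Y$,
\[C(\X,B)\leq C(\Y,B)+(\ell-1)\,C(\Y,B\cup F)+\ell\,\nu_K(\ell)\,\kappa(B\cup F).\]
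\end{prop}
\begin{proof}
We blow up points of $F$, chosen independently of $B$, each time replacing $B$ and $F$ by their reduced preimages. The divisor $D=(\divi f\bmod\ell)^{\rm red}$ stays inside $F$. Let $\Theta$ denote the right side of the inequality. By Proposition \ref{prop:Noether} and Lemma \ref{lem:disc}(ii), blowing up a point of multiplicity $\mu$ on $F$ increases $\Theta$ by at most
\begin{equation}\label{eq:cost}
\ell-(\ell-1)(\mu-1)(\mu-2).
\end{equation}

First blow up points with $\mu\geq3$ as long as there are any. This does not increase $\Theta$. The process stops, because each step lowers the non-negative integer $\Delta(F)$.

Next, let $x$ be an unbalanced point at which the two components $\Gamma,\Gamma'$ of $D$ meet with multiplicity $r\geq2$. Note that then $\ell\geq3$. Separate them by $r$ blow-ups. The first center has multiplicity $2$ on $F$, and the others have multiplicity $3$. By \eqref{eq:cost}, these blow-ups increase $\Theta$ by at most
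\[\gamma_x=\ell-(r-1)(\ell-2).\]
We have $\gamma_x\leq2$, and $\gamma_x\leq1$ if $r\geq3$. The exceptional curves form a chain $E_1,\dots,E_r$, and $\Gamma$ and $\Gamma'$ meet $E_r$ transversely at distinct points. If $a$ and $b$ are the orders of $f$ along $\Gamma$ and $\Gamma'$, its order along $E_i$ is $i(a+b)$ mod $\ell$.

Once this is done for all such $x$, the assumption of Section \ref{sec:kummer} holds. On the final model, Corollary \ref{cor:kummer} gives $C(\X,B)\leq\Theta-s$, where
\[s=|\Sigma|+(\ell-1)\bigl(D\cdot B'+\Delta(B\cup F)-\Delta(B\cup D)\bigr).\]
By Lemma \ref{lem:disc}(iii), $s$ is a sum of non-negative terms. It remains to show that the terms lying over each $x$ add up to at least $\gamma_x$.

\textbf{Case:} $\ell\nmid a+b$. The point $E_1\cap E_2$ is unbalanced, which suffices if $r\geq3$. If $r=2$, then one of $E_2\cap\Gamma$ and $E_2\cap\Gamma'$ is also unbalanced, because $a\not\equiv b$.

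\textbf{Case:} $\ell\mid a+b$. The chain $Q=\sum E_i$ has no component in $D$, and $Q\cdot D=2$. If $x\in B$, then $Q\leq B'$, and $Q$ contributes $2$ to $D\cdot B'$. Otherwise $Q$ is a connected component of $(B\cup F)-(B\cup D)$, and it contributes $\Delta(Q)+2\,Q\cdot D=2$ to $\Delta(B\cup F)-\Delta(B\cup D)$.
\end{proof}

\subsection{Towers}\hfill

Keep Notation \ref{not:main}, and let $\Y=\P^1_{\O_K}$, so that $c(\Y)=0$. For $m\mid n$, let $X_m$ be the curve $y^m=f(x)$ and let $D_m=(\divi f\bmod m)^{\rm red}$. Then $D_1=0$. For $m>1$, the divisor $D_m$ has a horizontal component since $X$ is geometrically irreducible. So it is anchored, and $\Delta(D_m)=\nu_K(\disc f_m)$.

For a geometric point $\alpha$ of $\P^1_K$, let $g_{m,\alpha}=\gcd(m,\ord_\alpha f)$. For a reduced divisor $B$, put
\[w_m(B)=m\,\nu_K(m)\,\kappa(B)+\sum_{\alpha\notin B}\bigl(m\,\nu_K(m)-g_{m,\alpha}\,\nu_K(g_{m,\alpha})\bigr).\]
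Thus $w_n(0)$ is the valuation of the constant factor of $\DD_n(f)$.

\begin{prop}\label{prop:tower}
For each $m\mid n$, there is a regular model $\X_m\to\Y$ of $X_m$ such that, for every anchored divisor $B$ on $\Y$,
\[C(\X_m,B)\leq\sum_{j\in\Z/m\Z}\Delta(B\cup D_{o(j)})+w_m(B),\]
where $o(j)$ is the order of $j$.
\end{prop}
\begin{proof}
For $m=1$, take $\X_1=\Y$. Otherwise write $m=\ell m'$ with $\ell$ prime, and let $q$ be the largest power of $\ell$ dividing $m$. The cover $X_m\to X_{m'}$ extracts an $\ell$th root of a function $y'$ with $(y')^{m'}=f$. Away from $D_q$, the function $f$ is locally a unit times a $q$th power. Since $q\nmid m'$, the divisor of $y'$ on $\X_{m'}$ is divisible by $\ell$ away from the preimage of $D_q$. Apply Proposition \ref{prop:prime} to $\X_{m'}$, with $F$ equal to this preimage. Writing $B_q=B\cup D_q$, we obtain $\X_m$ with
\[C(\X_m,B)\leq C(\X_{m'},B)+(\ell-1)\,C(\X_{m'},B_q)+\ell\,\nu_K(\ell)\,\kappa',\]
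where, by the Riemann--Hurwitz formula,
\[\kappa'=m'\kappa(B_q)+\sum_{\alpha\notin B_q}(m'-g_{m',\alpha}).\]
We bound the first two terms by induction, and compare discriminants and constants separately.

The group $\Z/m\Z$ is the union of the cosets $im/q+\ell\Z/m\Z$ for $0\leq i<\ell$, and $\ell\Z/m\Z\cong\Z/m'\Z$. If $i\neq0$ and $j'\in\ell\Z/m\Z$, then $j=im/q+j'$ has order $\lcm(q,o(j'))$, so $D_{o(j)}=D_q\cup D_{o(j')}$. Hence the discriminant terms add up to $\sum_j\Delta(B\cup D_{o(j)})$.

It remains to check that $w_{m'}(B)+(\ell-1)w_{m'}(B_q)+\ell\,\nu_K(\ell)\kappa'=w_m(B)$. We use $\ell m'\nu_K(m')+\ell m'\nu_K(\ell)=m\,\nu_K(m)$. The constant $-2$ in $\kappa$ contributes $-2m\,\nu_K(m)$ to both sides. With $g'=g_{m',\alpha}$, a point $\alpha$ contributes to the left side
\[m\,\nu_K(m)-\begin{cases}0&\alpha\in B,\\ g'\,\nu_K(g')&\alpha\in D_q\setminus B,\\ \ell g'\,\nu_K(\ell g')&\alpha\notin B_q.\end{cases}\]
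This is also its contribution to $w_m(B)$, because $g_{m,\alpha}=g'$ if $\alpha\in D_q$ and $g_{m,\alpha}=\ell g'$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
Let $F\subset\P^1_{\O_K}$ be the divisor of $\pi h$. It is anchored, and $\Delta(F)=\nu_K(\disc h)+2d-2$. Apply Proposition \ref{prop:prime} at each step of the tower, using the preimage of $F$. Let $\X_i$ be the resulting models and $n_i$ their degrees over $\P^1_K$. The preimage of $F$ on $\X_i$ has $\kappa=n_i(d-2)$. Taking $B=F$ and $B=0$, we find by induction that
\begin{align*}
C(\X_i,F)&\leq n_i\,\Delta(F)+n_i\,\nu_K(n_i)(d-2),\\
c(\X_i)&\leq(n_i-1)\Delta(F)+n_i\,\nu_K(n_i)(d-2).
\end{align*}
We conclude by \eqref{eq:Liu} and \eqref{eq:Bloch}.
\end{proof}

\section{Cases of Equality}\label{sec:sharp}

Let $\alpha_1,\dots,\alpha_s\in\O_K$ be distinct mod $\pi$. For each $i$, let $P_i$ be a monic separable polynomial of degree $d_i\geq1$ such that $P_i(x+\alpha_i)$ is Eisenstein. Let $0<a_i<n$, and suppose $f_0=\prod P_i^{a_i}$ is as in Notation \ref{not:main}. If $p\mid n$, assume that $p\nmid a_id_i$ for some $i$, and that $d_i=1$ whenever $p\mid a_i$. Both conditions hold automatically if all $P_i$ are linear, since $\gcd(n,a_1,\dots,a_s)=1$.

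\begin{prop}\label{prop:sharp}
For all $b\in\O_K$ outside finitely many residue classes mod $\pi$, the polynomial $f=(1+b\pi)f_0$ satisfies $-\Art(X/K)=\nu_K(\DD_n(f))$.
\end{prop}
\begin{proof}
Let $D\subset\P^1_{\O_K}$ be the union of the disjoint regular curves $\Gamma_i=\{P_i=0\}$, and put $g_i=\gcd(n,a_i)$. Define $\W=\Spec\bigoplus_{j=0}^{n-1}\mathcal N_j$ as in Section \ref{sec:kummer}, with $n$ in place of $\ell$.

Away from $D$, the model $\W$ is given locally by $z^n=(1+b\pi)u_0$ with $u_0$ a unit independent of $b$. Its special fiber does not depend on $b$. It has finitely many singular points, since either $p\nmid n$ or the reduction of $d\log f_0$ has a non-zero residue $a_id_i$. At each of these points, modulo the square of the maximal ideal, the equation is $(\theta-bu_0)\pi$ for some $\theta$ independent of $b$. So $\W$ is regular there for all but one residue class of $b$.

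Near $\Gamma_i$, write $f=uP_i^{a_i}$. Then $\W$ is the base change of $\Spec\Z[Q]\to\Spec\Z[\Z\oplus\N]$ along the chart $(u,P_i)$, where $Q$ consists of the vectors in $\Z^2+\Z\cdot(1,a_i)/n$ with non-negative second coordinate. Explicitly, it is given by
\[w^{g_i}=u,\qquad z^{n/g_i}=w^eP_i\]
for some $e\in\Z$. The Cartier divisor $z=0$ is $\Spec\O_{\Gamma_i}[w]/(w^{g_i}-u)$. It is regular if $p\nmid g_i$. If $p\mid g_i$, then $\O_{\Gamma_i}=\O_K$, and it is regular for all but finitely many classes of $b$, by the argument above.

For the remaining $b$, the model $\W$ is therefore regular, and
\[\Delta(D)=\sum_i\nu_K(\disc P_i),\qquad\Delta(D_\W)=\sum_i\bigl(g_i\,\nu_K(\disc P_i)+d_ig_i\,\nu_K(g_i)\bigr).\]
Lemma \ref{lem:RH} gives
\[c(\W)=\sum_i(n-g_i)\,\nu_K(\disc P_i)+n(d-2)\,\nu_K(n)-\sum_id_ig_i\,\nu_K(g_i).\]
This equals $\nu_K(\DD_n(f))$, because $\sum_{m\mid n,\ m\nmid a_i}\varphi(m)=n-g_i$. Finally, $\omega_\W$ is numerically the pull-back of $K_{\P^1}+\sum_i(1-g_i/n)\Gamma_i$, which has degree $(2g(X)-2)/n\geq0$. So $\omega_\W$ is nef, and $\W$ is the minimal regular model.
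\end{proof}

\appendix

\section{Calculations in Local Rings}

The first proposition is proved by reduction to monomial ideals, as in \cite{Lech}.

\begin{prop}\label{prop:eight}
Let $A$ be a Noetherian local ring of embedding dimension at most $3$ with residue field $k$, and let $J$ be an ideal of finite colength. Then $\len(A/J^2)\leq8\len(A/J)$.
\end{prop}
\begin{proof}
Fix a graded surjection $k[X_1,X_2,X_3]\to\operatorname{gr}A$ and a monomial order. Let $\operatorname{in}(J)$ be the initial ideal of the kernel of $k[X_1,X_2,X_3]\to\operatorname{gr}(A/J)$. It has the same colength as $J$, and $\operatorname{in}(J^2)\supseteq\operatorname{in}(J)^2$. So if $\prod X_i^{e_i}\notin\operatorname{in}(J^2)$, then $\prod X_i^{\lfloor e_i/2\rfloor}\notin\operatorname{in}(J)$. Each monomial arises in this way from at most $8$ monomials.
\end{proof}

\begin{prop}\label{prop:different}
Let $R$ be a complete regular local ring of dimension $2$ and characteristic $0$, with residue field $k$ of characteristic $p>0$. Let $u\in R^\times$ and $r\geq1$. Inside an algebraic closure of $\Frac(R)$, there are finite extensions $R\subseteq R_r\subseteq A_r$ such that $R_r$ is regular, $A_r$ is normal, $z^p-u$ splits in $A_r$, and the different of $A_r/R_r$ is at most $2p^{-r}\divi(p)$.
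\end{prop}
\begin{proof}
Let $x_1,x_2$ be regular parameters of $R$, and choose compatible $p$-power roots of them. For $r\geq0$ and $q=p^r$, the ring $R_r=R[x_1^{1/q},x_2^{1/q}]$ is regular, with maximal ideal $\m_r=(x_1^{1/q},x_2^{1/q})$. Modulo $p$, each element of $R_r$ is a power series in these parameters over the perfect field $k$. So it is congruent mod $p$ to a $p$th power in $R_{r+1}$.

Write $p=a_1x_1+a_2x_2$, choose $b_i\in R_r$ with $b_i^q\equiv a_i\bmod p$, and put $\varpi_r=b_1x_1^{1/q}+b_2x_2^{1/q}$. Then $\varpi_r^q\equiv p\bmod p\m_r$. Writing $\sim$ for equality up to a unit, we get $\varpi_r^q\sim p$, and so $\varpi_{r+1}^p\sim\varpi_r$. The elements $\theta_r=\varpi_r^{(q-1)/(p-1)}$ then satisfy
\[\theta_0=1,\qquad p\,\theta_r\sim\theta_{r+1}^p,\qquad p\,\theta_r^{1-p}\sim\varpi_r.\]

We claim that $u=h_r^p(1+\theta_r^pc_r)$ for some $h_r\in R_r^\times$ and $c_r\in R_r$. This is clear for $r=0$. Given it for $r$, choose $\beta\in R_{r+1}$ with $\beta^p\equiv c_r\bmod p$. Then $(1+\theta_r\beta)^p\equiv1+\theta_r^pc_r\bmod p\theta_r$, so we may take $h_{r+1}=h_r(1+\theta_r\beta)$.

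Let $w$ be a root of the monic polynomial
\[G(T)=\theta_r^{-p}\bigl((1+\theta_rT)^p-1\bigr)-c_r\in R_r[T],\]
and let $\rho$ be a root of $T^{p-1}-\varpi_r$. Let $A_r$ be the normalization of $R_r[\rho,w]$. It contains the $p$th root $h_r(1+\theta_rw)$ of $u$. Since $\rho^{q(p-1)}\sim p$ and the units of $R_r$ are $(p-1)$th powers, it also contains a $(p-1)$th root of $-p$. As $\Q_p((-p)^{1/(p-1)})=\Q_p(\zeta_p)$, the polynomial $z^p-u$ splits in $A_r$.

By transitivity, at each prime of height $1$ the different of $A_r/R_r$ divides $\rho^{p-2}G'(w)$. Here $\rho^{p-2}$ divides $\varpi_r$, and $G'(w)=p\,\theta_r^{1-p}(1+\theta_rw)^{p-1}\sim\varpi_r$. So the different is at most $2\divi(\varpi_r)=2p^{-r}\divi(p)$.
\end{proof}

\end{document}
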